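\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\sM}{\mathcal M}
\newcommand{\cx}{\leq_{cx}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\aff}{aff}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Injective martingale couplings in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu$ and $\nu$ be probability measures on $\R^d$ in convex order. We show that if $\nu$ is absolutely continuous, then there is a martingale coupling under which the initial point is a function of the terminal point, and that such couplings form a dense $G_\delta$ set. Nothing further is assumed about $\mu$ or the irreducible components. There is also a coupling which is strongly injective in the sense of Hobson and Norgilas, except that one point of $\supp(\nu)$ may be left uncovered when $\mu$ is purely atomic and $\supp(\nu)$ is unbounded. The main step is to show that $\nu$ has absolutely continuous conditional laws on the irreducible components.

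Nutz, Wang and Zhang conjectured that injective couplings are dense whenever the conditional terminal laws are atom-free, and Ercan gave a counterexample in $\R^4$. We prove the conjecture in $\R^2$ and disprove it in $\R^3$.
\end{abstract}

\section{Introduction}

Let $\mu$ and $\nu$ be integrable probability measures on $\R^d$ which are in convex order, written $\mu\cx\nu$. Strassen~\cite{Strassen} showed that there are random vectors $X\sim\mu$ and $Y\sim\nu$ with $\E[Y|X]=X$. Can they be chosen so that each terminal point is reached from only one initial point?

If $d=1$ and $\nu$ is \emph{continuous}, meaning atom-free, they can. Nutz, Wang and Zhang~\cite{NWZ} proved this for almost every terminal point, and Hobson and Norgilas~\cite{HN} for every point of the closed support of $\nu$. For $d\geq2$ continuity of $\nu$ is not enough. We show that absolute continuity is enough, in every dimension and for every $\mu$.

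Write $\sM(\mu,\nu)$ for the set of laws of pairs $(X,Y)$ as above. It is convex, and compact and metrizable in the weak topology. Write $L^1(x)$ for the set of integrable probability measures with mean $x$. A \emph{version} of $\pi\in\sM(\mu,\nu)$ is a Borel set $\Gamma$ with $\mu(\Gamma)=1$, together with a Borel family $(\pi_x)_{x\in\Gamma}$ such that $\pi_x\in L^1(x)$ for every $x\in\Gamma$ and $\pi(dx,dy)=\mu(dx)\pi_x(dy)$.

For a measure $\eta$, let $\supp(\eta)$ be its closed support and let $I_\eta$ be its convex core~\cite{CM}, that is, the intersection of all convex Borel sets of full measure. Put $\supp_I(\eta)=\supp(\eta)\cap I_\eta$. On the line this is the set used in~\cite{HN}. If $\eta$ has finite support then $\supp_I(\eta)=\supp(\eta)$.

\begin{defn}
A coupling $\pi\in\sM(\mu,\nu)$ is \emph{injective} (or backward Monge) if $X=h(Y)$ $\pi$-a.s.\ for some Borel map $h$. A version $(\Gamma,(\pi_x)_{x\in\Gamma})$ is \emph{strongly injective} if each $\pi_x$ is carried by $\supp_I(\pi_x)$ and the sets $\supp_I(\pi_x)$, $x\in\Gamma$, form a partition of $\supp(\nu)$.
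\end{defn}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $\mu\cx\nu$ on $\R^d$, where $\nu$ is absolutely continuous.
\begin{enumerate}
\item[(i)] The injective couplings form a dense $G_\delta$ subset of $\sM(\mu,\nu)$.
\item[(ii)] If $\mu$ is not purely atomic, or if $\supp(\nu)$ is bounded, then some martingale coupling has a strongly injective version. In the remaining case the same holds, except that the partition may omit one point of $\supp(\nu)$.
\item[(iii)] If $\mu$ is also absolutely continuous, then every coupling in a dense $G_\delta$ subset of $\sM(\mu,\nu)$ has a strongly injective version in which each $\pi_x$ is supported on at most $d+1$ points.
\end{enumerate}
\end{thm}

\begin{rem}
The number $d+1$ is optimal: take $\nu$ concentrated near the vertices of a simplex and $\mu$ near its centre. We do not know whether the exceptional point in (ii) can always be avoided when $d\geq2$.
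\end{rem}

The difficulty in higher dimensions comes from the irreducible components. De March and Touzi~\cite{DMT} (see also Ob{\l}\'oj and Siorpaes~\cite{OS}) associate with $(\mu,\nu)$ a partition of $\R^d$ into relatively open convex sets $C(x)\ni x$, such that $Y\in\overline{C(X)}$ under every martingale coupling. There may be uncountably many components, of various dimensions. A general family of disjoint convex sets can behave badly with respect to Lebesgue measure. For example, the endpoints of disjoint segments in $\R^3$ can fill a set of positive volume (Larman~\cite{Larman}). We show that this does not happen for irreducible components.

\begin{thm}\label{thm:paving}
Let $\mu\cx\nu$ on $\R^d$, where $\nu$ is absolutely continuous. Under every $\pi\in\sM(\mu,\nu)$, almost surely, $Y\in C(X)$ and the conditional law of $Y$ given $C(X)$ is absolutely continuous with respect to Lebesgue measure on the affine hull of $C(X)$.
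\end{thm}

Here Lebesgue measure on a single point means the point mass. For targets which need not have a density, Nutz et al.~\cite[Conjecture 5.1]{NWZ} conjectured that injective couplings are dense if the terminal laws on the components are continuous. We take this hypothesis in the form
\begin{equation}\label{eq:NWZ}
\text{for some $\pi\in\sM(\mu,\nu)$, the conditional law $\sL(Y\,|\,C(X))$ is a.s.\ continuous.}
\end{equation}

\begin{thm}\label{thm:NWZ}
If $d=2$ and \eqref{eq:NWZ} holds, then the injective couplings form a dense $G_\delta$ subset of $\sM(\mu,\nu)$. For every $d\geq3$ there are compactly supported $\mu\cx\nu$ which satisfy \eqref{eq:NWZ} and have exactly one martingale coupling, and this coupling is not injective.
\end{thm}

On the line, density of the injective couplings is proved in~\cite{NWZ}. The closest work in higher dimensions is by Ercan~\cite{Ercan}, who proves density when $\mu$ is purely atomic, and when the conditional terminal laws are continuous and the component can be recovered from the terminal point. Ercan also disproves the conjecture in $\R^4$, with an example in which each terminal point lies on the boundary of two components. Theorem~\ref{thm:paving} shows that a density for $\nu$ makes these hypotheses on the non-trivial components automatic. The passage from there to Theorem~\ref{thm:main}(i) is essentially Ercan's criterion. We give a proof of it, because in the plane we need a form which allows shared boundaries. Theorem~\ref{thm:NWZ} settles the two dimensions that remained.

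An analogue of Theorem~\ref{thm:paving} for the faces of a single convex function is due to Caravenna and Daneri~\cite{CD}. In martingale transport, the absence of mass on the boundaries of the cells of a paving appears as an assumption in Backhoff-Veraguas et al.~\cite[Section 3]{BBHK}.

The idea behind Theorem~\ref{thm:paving} is as follows. For a finitely supported approximation of $\mu$, the entropic martingale coupling (see \cite{NW,BBBL}) splits $\nu$ by a \emph{log-concave} partition of unity. Log-concavity survives weak limits even when the dimension drops, as in the localisation method of Lov\'asz and Simonovits~\cite{LS}. In the limit we obtain a martingale coupling whose kernels are mixtures of absolutely continuous measures on affine subspaces, and we use it to examine the components. Injective couplings then come from Baire's theorem. For strong injectivity we first remove the atoms of the conditional initial laws, by sending each one to a convex set. This takes the place of the shadow of an atom~\cite{BJ}, which is used for the same purpose in~\cite[Section 3.2]{HN}.

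Section~\ref{sec:examples} contains examples, including the counterexample in $\R^3$, and Section~\ref{sec:prelim} collects notation and known results. Theorem~\ref{thm:paving} is proved in Section~\ref{sec:flat}. Section~\ref{sec:regular} treats pairs with continuous conditional laws and completes the proof of Theorem~\ref{thm:NWZ}. In Section~\ref{sec:general} we reduce the general problem to that case and prove Theorem~\ref{thm:main}.

\section{Examples}\label{sec:examples}

Nutz et al.~\cite{NWZ} observed that continuity of the marginals does not suffice in the plane. The reason is that it can be lost on conditioning.

\begin{eg}
Let $\mu$ be uniform on $[0,1]\times\{-1,1\}$ and $\nu$ uniform on $[0,1]\times\{-2,2\}$. The first coordinates have the same law, so $Y_1=X_1$ under any martingale coupling. Hence both $(s,1)$ and $(s,-1)$ must send mass to both $(s,2)$ and $(s,-2)$.
\end{eg}

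As on the line, closed supports cannot be used in the definition of strong injectivity.

\begin{eg}
Let $\nu$ be the standard Gaussian law and let $\mu\cx\nu$ consist of two atoms. The closed supports of the two kernels cover the connected set $\R^d$, so they intersect.
\end{eg}

For the counterexample in $\R^3$ we need a joint law which is extreme among the couplings of its marginals, but has continuous conditional laws. Extreme couplings which are not carried by countably many graphs go back to Losert~\cite{Losert}. The following construction gives what we need directly.

\begin{lem}\label{lem:ST}
There are $[0,1]$-valued random variables $S,T$ such that
\begin{enumerate}
\item[(i)] if $Z$ is bounded and $\E[Z|S]=\E[Z|T]=0$, then $Z=0$ a.s.;
\item[(ii)] $\sL(T|S)$ and $\sL(S|T)$ are a.s.\ continuous.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\xi,\xi',H_1,H_2,\dots$ be independent, with $\xi,\xi'$ uniform on $[0,1]$ and $H_n$ uniform on $\{1,\dots,2^n\}$. We work on the $\sigma$-algebra $\sF$ which they generate. Put $\sF_n=\sigma(\xi,\xi',H_1,\dots,H_n)$. Choose a countable algebra in $\bigcup_n\sF_n$ which generates $\sF$. List it as $(A_n)_{n\geq1}$, inserting copies of $\emptyset$ so that $A_n\in\sF_{n-1}$. Set
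\[ H_n'=H_n+1_{A_n}. \]
Let $S$ and $T$ be the images of $(\xi,H_1,H_2,\dots)$ and $(\xi',H_1',H_2',\dots)$ under a Borel injection into $[0,1]$.

For $Z$ as in (i) we have $\E[Z1_{A_n}]=\E[ZH_n']-\E[ZH_n]=0$ for all $n$. Hence $Z=0$.

The law $\sL(T|S)$ is continuous because $\xi'$ is a function of $T$ and is independent of $S$. For the other law, note that $\Prob(H'_n=j\,|\,\sF_{n-1})=2^{-n}$ for $2\leq j\leq 2^n$. Let $B_k=\{2\leq H_n'\leq 2^n\text{ for all }n>k\}$. Then $B_k\in\sigma(T)$ and $\Prob(B_k)\to1$. For $E\in\sF_k$, $l>k$ and $2\leq j_n\leq2^n$,
\[ \Prob\big(E\cap B_k\cap\{H_n'=j_n,\ k<n\leq l\}\big)=\Prob(E)\prod_{k<n\leq l}2^{-n}\prod_{n>l}(1-2^{-n}). \]
So conditioning on $B_k$ does not change probabilities on $\sF_k$, and makes $\sF_k$ independent of $(H_n')_{n>k}$. On $B_k$ we therefore have $\sL(\xi|T)=\sL(\xi|\xi',H'_1,\dots,H'_k)$. This law is absolutely continuous, since $\xi$ is independent of $\xi'$ and $(H_1',\dots,H_k')$ takes finitely many values. As $\xi$ is a function of $S$, (ii) follows.
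\end{proof}

\begin{eg}\label{eg:3d}
With $S,T$ as in Lemma~\ref{lem:ST}, put $Y=(S,T,S^2-T^2)$, $a(S)=\E[Y|S]$ and $b(T)=\E[Y|T]$. Let $X$ equal $a(S)$ or $b(T)$ according to an independent fair coin, and let $\mu,\nu$ be the laws of $X,Y$. Define
\[ f(y)=\max\{y_1^2,\,y_2^2+y_3\},\qquad U_1=\{y_1^2>y_2^2+y_3\},\qquad U_2=\{y_1^2<y_2^2+y_3\}. \]
The conditional variances of $T$ given $S$ and of $S$ given $T$ are positive, so $a(S)\in U_1$ and $b(T)\in U_2$. The first coordinate of $a(S)$ is $S$, and the second coordinate of $b(T)$ is $T$. Hence $\sL(Y|X)$ is $\sL(Y|S)$ on $\{X\in U_1\}$ and $\sL(Y|T)$ on $\{X\in U_2\}$. Thus $(X,Y)$ is a martingale with continuous kernels. Mixtures of continuous laws are continuous, so \eqref{eq:NWZ} holds.

Next, $f(Y)=f(a(S))=S^2$ and $f(b(T))=\E[S^2|T]$, so $\int f\,d\mu=\int f\,d\nu$. Let $(X',Y')$ be any martingale coupling of $\mu$ and $\nu$. Since $f(Y')=(Y_1')^2=(Y_2')^2+Y_3'$,
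\[ 0=\E[f(Y')-f(X')]=\E[(Y_1'-X_1')^2;X'\in U_1]+\E[(Y_2'-X_2')^2;X'\in U_2]. \]
So $X'=a(Y_1')$ on $\{X'\in U_1\}$ and $X'=b(Y_2')$ on $\{X'\in U_2\}$. Write $\Prob(X'\in U_1|Y')=g(Y_1',Y_2')$. For every Borel set $B$,
\[ \E[g(S,T);S\in B]=\mu(U_1\cap\{x_1\in B\})=\tfrac12\Prob(S\in B). \]
Thus $\E[g(S,T)|S]=\frac12$, and in the same way $\E[1-g(S,T)|T]=\frac12$. Lemma~\ref{lem:ST}(i) gives $g=\frac12$ a.s. The martingale coupling is therefore unique, and it is not injective.
\end{eg}

\section{Notation and preliminaries}\label{sec:prelim}

We write $|\eta|$ for the mass of a measure, $\eta(f)=\int f\,d\eta$, $h_\#\eta$ for an image measure and $\|\cdot\|$ for the total variation norm. Results about probability measures are applied to pairs of equal finite mass by scaling. A relatively open convex set is identified with its closure, and closed sets carry the Effros Borel structure. We use two standard results from descriptive set theory~\cite{Kechris}. The Lusin--Souslin theorem says that injective Borel images of Borel sets are Borel, so that maps with Borel graphs are Borel. The Jankov--von Neumann theorem provides measurable selections from Borel sets with non-empty sections.

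\subsection{Convex supports}

For a non-zero finite measure $\eta$, let $K(\eta)$ be the relative interior of the convex hull of $\supp(\eta)$. If $\eta$ is carried by $K(\eta)$ then $I_\eta=K(\eta)$. Indeed, a convex subset of $K(\eta)$ of full measure is dense in $K(\eta)$, and hence equal to it.

\begin{lem}\label{lem:tilt}
For $z\in K(\eta)$ there is a measure $\eta^z\leq\eta$ which is equivalent to $\eta$ and has barycentre $z$. It can be chosen as a Borel function of $(\eta,z)$.
\end{lem}

\begin{proof}
Let $V$ be the linear space parallel to $K(\eta)$. The function
\[ v\mapsto\int\exp\big(2v\cdot(y-z)-|y-z|^2\big)\,\eta(dy) \]
is finite, smooth and strictly convex on $V$. It tends to infinity along every ray, because $\eta\{y:v\cdot(y-z)>0\}>0$ for $v\in V\setminus\{0\}$. So it has a unique critical point $v$, which is Borel in $(\eta,z)$ by uniqueness. Take $\eta^z(dy)=\exp(-|y-z-v|^2)\eta(dy)$.
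\end{proof}

\subsection{Irreducible components}

\begin{lem}[{De March and Touzi~\cite[Theorem 2.1]{DMT}}]\label{lem:DMT}
Let $\mu\cx\nu$. There are $\hat\pi\in\sM(\mu,\nu)$ and a partition of $\R^d$ into relatively open convex sets $C(x)\ni x$, with $x\mapsto C(x)$ Borel, such that $K(\hat\pi_x)=C(x)$ for $\mu$-a.e.\ $x$, and every $\pi\in\sM(\mu,\nu)$ satisfies $\pi_x(\overline{C(x)})=1$ for $\mu$-a.e.\ $x$.
\end{lem}

In~\cite{DMT} the map is analytically measurable. To make it Borel, keep a Borel family of components which carries the law of $C(X)$. By the Lusin--Souslin theorem their union is Borel, and $C(\cdot)$ is Borel on it. Split the rest of $\R^d$ into singletons.

Let $m$ be the law of $C(X)$. Let $\mu_C$ and $\nu_C^\pi$ be the conditional laws of $X$ and $Y$ given $C(X)=C$, and let $V_C$ be the linear space parallel to $C$. A component is \emph{trivial} if it is a singleton. We fix Borel selections $z_j(C)\in C$, $j\geq1$, which are dense in $C$.

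\subsection{Four standard facts}

\begin{enumerate}
\item[(F1)] (Borell~\cite{Borell}.) Call a probability measure on $\R^d$ log-concave if it has a log-concave density with respect to Lebesgue measure on some affine subspace. The set of log-concave probability measures is weakly closed.
\item[(F2)] (Dvoretzky, Wald and Wolfowitz~\cite{DWW}.) Let $\beta=\beta_1+\dots+\beta_n$ be a sum of finite continuous measures, and let $f$ be a $\beta$-integrable function with values in $\R^r$. There is a Borel partition $E_1,\dots,E_n$ with $\int_{E_k}f\,d\beta=\int f\,d\beta_k$ for all $k$.
\item[(F3)] (Winkler~\cite{Winkler}.) Every element of $L^1(x)$ is a mixture of elements of $L^1(x)$ which are supported on at most $d+1$ points.
\item[(F4)] Let $(\tau_w)$ and $(\alpha_w)$ be Borel families of probability measures on two Polish spaces. Suppose that for each $w$ either $\tau_w$ is continuous or $\alpha_w$ is a point mass. Then there is a jointly Borel map $H$ with $H(w,\cdot)_\#\tau_w=\alpha_w$. (Embed both spaces in $[0,1]$, and compose the distribution function of $\tau_w$ with the quantile function of $\alpha_w$.)
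\end{enumerate}

\section{A building block for absolutely continuous targets}\label{sec:flat}

Call a probability measure \emph{flat} if it is absolutely continuous with respect to Lebesgue measure on some affine subspace. Point masses are flat.

\begin{prop}\label{prop:flat}
Let $\mu\cx\nu$ with $\nu$ absolutely continuous. There is $\kappa\in\sM(\mu,\nu)$ such that, for $\mu$-a.e.\ $x$, $\kappa_x$ is a mixture of flat elements of $L^1(x)$.
\end{prop}

\begin{proof}
\emph{Step 1: a log-concave partition of unity.} Let $(X,Y)$ be a martingale coupling. Take a refining sequence of finite partitions of $\R^d$ which generates the Borel sets. Fix $n$, let $A_1,\dots,A_N$ be the cells of the $n$th partition with $p_i=\mu(A_i)>0$, and set
\[ w_i(y)=(1-\tfrac1n)\Prob(X\in A_i|Y=y)+\tfrac{p_i}n,\qquad x_i=(1-\tfrac1n)\E[X|X\in A_i]+\tfrac1n\E[X]. \]
Then $\sum_iw_i=1$ and $\int(1,y)w_i\,d\nu=(p_i,p_ix_i)$. By martingale convergence, $\mu_n=\sum_ip_i\delta_{x_i}$ tends weakly to $\mu$.

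For affine functions $\ell_1,\dots,\ell_N$ consider
\[ F(\ell)=\int\Big(\log\sum_ie^{\ell_i}-\sum_iw_i\ell_i\Big)d\nu\ \geq\ \frac{\min_ip_i}{n}\int\big(\max_i\ell_i-\min_i\ell_i\big)\,d\nu. \]
Adding the same affine function to every $\ell_i$ does not change $F$. On the subspace $\{\ell_1=0\}$ the lower bound shows that $F$ is coercive, since $\nu$ charges no hyperplane. Hence $F$ has a minimiser. At the minimiser put $g_i=e^{\ell_i}/\sum_je^{\ell_j}$. These functions are log-concave and sum to one, and the first-order conditions are
\begin{equation}\label{eq:foc}
\int(1,y)\,g_i(y)\,\nu(dy)=(p_i,p_ix_i).
\end{equation}

\emph{Step 2: the limit.} Let $\gamma$ be the standard Gaussian law, and write $\nu=\rho\gamma$ with $\rho$ Borel and finite. The probability measures $\Lambda_i=g_i\gamma/\gamma(g_i)$ are log-concave. The law $\Theta_n=\sum_i\gamma(g_i)\delta_{\Lambda_i}$ on the space of probability measures satisfies $\int\Lambda\,\Theta_n(d\Lambda)=\gamma$. As this mean does not depend on $n$, the sequence $(\Theta_n)$ is tight. Pass to a subsequence with limit $\Theta$. Then $\int\Lambda\,\Theta(d\Lambda)=\gamma$, and $\Theta$-a.e.\ $\Lambda$ is log-concave by (F1).

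Let $\varphi\in C_c^1(\R^d)$. Define $\Phi(a,b)=a\varphi(b/a)$ for $a>0$ and $\Phi(a,b)=0$ for $a\leq0$. This function is Lipschitz on $\R\times\R^d$. Let $f(y)=\rho(y)(1,y)$, which is $\gamma$-integrable. By \eqref{eq:foc} and the homogeneity of $\Phi$,
\[ \mu_n(\varphi)=\int\Phi(\Lambda(f))\,\Theta_n(d\Lambda). \]
If $f$ is replaced by a bounded continuous $f'$, the integrand becomes a bounded continuous function of $\Lambda$. The integral changes by at most $\mathrm{Lip}(\Phi)\,\gamma(|f-f'|)$, for every $\Theta_n$ and for $\Theta$. This error can be made arbitrarily small, so
\begin{equation}\label{eq:limit}
\mu(\varphi)=\int\Phi(\Lambda(f))\,\Theta(d\Lambda).
\end{equation}

Now draw $\Lambda$ from the probability measure $\Lambda(\rho)\Theta(d\Lambda)$, and put $\eta=\rho\Lambda/\Lambda(\rho)$. Then $\eta$ is flat and $\E[\eta]=\rho\gamma=\nu$. By \eqref{eq:limit} the barycentre of $\eta$ has law $\mu$. Let $\kappa_x$ be the conditional mean of $\eta$ given that its barycentre is $x$.
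\end{proof}

To prove Theorem~\ref{thm:paving} we apply this result to a part of the problem whose initial law sits at a single point of each component.

\begin{proof}[Proof of Theorem~\ref{thm:paving}]
It is enough to prove both statements for $(\pi+\hat\pi)/2$. So we may assume that $K(\pi_x)=C(x)$ for $\mu$-a.e.\ $x$.

\emph{Step 1: the boundaries carry no mass.} Let $z=z_j$ be one of the fixed selections. Using Lemma~\ref{lem:tilt}, put $\sigma_x=(\pi_x)^{z(C(x))}$. For a Borel family $B$ of components define
\[ \mu^B=\int_{\{C(x)\in B\}}|\sigma_x|\,\delta_{z(C(x))}\,\mu(dx),\qquad \nu^B=\int_{\{C(x)\in B\}}\sigma_x\,\mu(dx). \]
Then $\mu^B\cx\nu^B\leq\nu$. If $m(B)>0$, let $\kappa$ be the coupling of this pair given by Proposition~\ref{prop:flat}. For $C(x)\in B$ replace $\pi_x$ by
\[ \pi_x-\sigma_x+|\sigma_x|\,\kappa_{z(C(x))}. \]
This preserves the mass and mean of each kernel, and it preserves the second marginal. The result is in $\sM(\mu,\nu)$. By Lemma~\ref{lem:DMT}, $\kappa_{z(C)}$ is therefore carried by $\overline C$ for $m$-a.e.\ $C\in B$.

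Suppose that $\eta\in L^1(z(C))$ is carried by $\overline C$ and is absolutely continuous on an affine subspace $L$. Then $L$ contains the point $z(C)$ of $C$, so $L\cap C$ is the relative interior of $L\cap\overline C$. The relative boundary of a convex subset of $L$ is Lebesgue-null in $L$. Hence $\eta(C)=1$, and consequently $\kappa_{z(C)}(C)=1$ for $m$-a.e.\ $C\in B$.

It follows that $\nu^B$ is carried by $\{y:C(y)\in B\}$. Since $\sigma_x$ is equivalent to $\pi_x$, this gives $\pi(C(X)\in B,\,C(Y)\notin B)=0$. Let $B$ run through a countable algebra which separates components. We obtain $C(Y)=C(X)$ a.s., which is the first statement. In particular $\nu_C:=\nu_C^\pi$ is the disintegration of $\nu$ along the map $C(\cdot)$.

\emph{Step 2: dilations.} Now let $B$ consist of all components, and put $\bar\sigma_C=\int\sigma_x\,\mu_C(dx)$. Then
\[ \int\bar\sigma_C\,m(dC)=\nu^B=\int|\bar\sigma_C|\,\kappa_{z(C)}\,m(dC), \]
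and both integrands are carried by $C$. By uniqueness of disintegration they agree for $m$-a.e.\ $C$. Since $\bar\sigma_C$ is equivalent to $\nu_C$, we get $\nu_C\ll\kappa_{z(C)}$.

Let $D_{z,s}(y)=z+s(y-z)$, and consider the following property of a finite measure $\tau$:
\begin{equation}\label{eq:dil}
\|(D_{z,s})_\#\tau-\tau\|\to0\qquad\text{as }s\to1.
\end{equation}
It holds for flat elements of $L^1(z)$, by the continuity of dilations on Lebesgue-integrable functions. It passes to mixtures by dominated convergence. It also passes from $\tau$ to $f\tau$ for every $\tau$-integrable $f\geq0$. Indeed, for bounded continuous $f$,
\[ \|(D_{z,s})_\#(f\tau)-f\tau\|\leq\sup|f|\,\|(D_{z,s})_\#\tau-\tau\|+\tau\big(|f\circ D_{z,s}^{-1}-f|\big)\to0, \]
and general $f$ follow by approximation. So, for $m$-a.e.\ $C$, the measure $\nu_C$ satisfies \eqref{eq:dil} with $z=z_j(C)$ for every $j$.

\emph{Step 3: translations.} The map $D_{z',1/s}\circ D_{z,s}$ is translation by $(s^{-1}-1)(z-z')$, and the differences $z_i(C)-z_j(C)$ span $V_C$. By the triangle inequality, the translate of $\nu_C$ by $v\in V_C$ tends to $\nu_C$ in total variation as $v\to0$. Hence $\nu_C$ is the total variation limit of its convolutions with uniform laws on small balls of $V_C$. These are absolutely continuous on $\aff C$, and therefore so is $\nu_C$.
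\end{proof}

\begin{cor}\label{cor:mu}
If $\mu\cx\nu$ are both absolutely continuous, then $\mu_C$ is absolutely continuous on $\aff C$ for $m$-a.e.\ $C$.
\end{cor}

\begin{proof}
Let $\nu'=(\mu+\nu)/2$, so that $\mu\cx\nu'\cx\nu$. Any martingale coupling $(X,Z)$ of $\mu$ and $\nu'$ extends to a martingale $(X,Z,Y)$ with $Y\sim\nu$. Then $Z=\E[Y|X,Z]\in\overline{C(X)}$. The kernels $\pi'_x=(\delta_x+\hat\pi_x)/2$ couple $\mu$ with $\nu'$ and satisfy $K(\pi'_x)=C(x)$. So $(\mu,\nu')$ has the same components as $(\mu,\nu)$. Theorem~\ref{thm:paving}, applied to $\pi'$, shows that $(\mu_C+\nu_C)/2$ is absolutely continuous on $\aff C$.
\end{proof}

\section{The construction when the conditional laws are continuous}\label{sec:regular}

In this section $\mu\cx\nu$, and $\nu$ need not have a density. We rearrange a given coupling on a fine scale, which introduces a small drift, and then remove the drift using a small reserve of mass. A reserve of product form is also used to repair conditional means in~\cite{Ercan}.

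\begin{lem}\label{lem:repair}
There is a Borel function $r:\R^d\to(0,1]$ with the following property. Let $\eps\in(0,1)$, and let $\pi'$ be any coupling of $\mu$ and $\nu$ whose drift $e(x)=\int(y-x)\pi'_x(dy)$ satisfies
\begin{equation}\label{eq:drift}
e(x)\in V_{C(x)}\ \text{ and }\ |e(x)|\leq\eps r(x)\quad\mu\text{-a.e.},\qquad \int e\,d\mu_C=0\quad m\text{-a.e.}
\end{equation}
Then there is $\pi''\in\sM(\mu,\nu)$ with $\pi''\geq(1-\eps)\pi'$.
\end{lem}

\begin{proof}
Put $\sigma_x=(\hat\pi_x)^{z_1(C(x))}$, and let $\theta_C$ be the normalisation of $\int\sigma_x\,\mu_C(dx)$. It has barycentre $z_1(C)$, and its support has affine hull $\aff C$. Let $B_C$ be the smallest centred ball of integer radius such that the support of $\theta_C|_{B_C}$ still has this affine hull. Let $b_C$ be the barycentre of $\theta_C|_{B_C}$. The matrix $\Sigma_C=\int_{B_C}(y-b_C)(y-b_C)^{\top}\theta_C(dy)$ is invertible on $V_C$. The bounded function $g_C(y)=1_{B_C}(y)\Sigma_C^{-1}(y-b_C)$ on $\aff C$ satisfies
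\[ \int v\cdot g_C\,d\theta_C=0,\qquad\int y\,(v\cdot g_C(y))\,\theta_C(dy)=v\qquad(v\in V_C). \]
Set $r(x)=|\sigma_x|/(1+\sup|g_{C(x)}|)$. Given $\pi'$, and writing $C=C(x)$, define
\[ \pi''_x=(1-\eps)\pi'_x+\eps(\hat\pi_x-\sigma_x)+\big(\eps|\sigma_x|-(1-\eps)\,e(x)\cdot g_C\big)\theta_C. \]
All three terms are non-negative, and $\pi_x''$ has mass one and mean $x$. Moreover $\int(|\sigma_x|\theta_C-\sigma_x)\,\mu_C(dx)=0$ and $\int e\,d\mu_C=0$. So the second marginal of $\pi''$ is $\nu$.
\end{proof}

\begin{prop}\label{prop:inj}
Suppose that $\nu$ is continuous, and that there is a Borel union of components $U$ such that $\mu|_{U^c}$ is carried by countably many components. Suppose that for every $\pi\in\sM(\mu,\nu)$:
\begin{enumerate}
\item[(a)] almost surely, $Y\in C(X)$ if $X\in U$, and $Y\notin U$ if $X\notin U$;
\item[(b)] $\nu_C^\pi$ is continuous for $m$-a.e.\ non-trivial $C\subseteq U$.
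\end{enumerate}
Then the injective couplings form a dense $G_\delta$ subset of $\sM(\mu,\nu)$.
\end{prop}

\begin{proof}
Let $\Delta(\pi)=\inf_h\int1\wedge|x-h(y)|\,d\pi$, where $h$ ranges over continuous maps. By Lusin's theorem, Borel maps give the same infimum. The function $\Delta$ is upper semicontinuous, and it vanishes exactly on the injective couplings. By Baire's theorem it suffices to show that each of the open sets $\{\Delta<1/k\}$ is dense.

Fix $(X,Y)\sim\pi\in\sM(\mu,\nu)$ and $\eps\in(0,1)$. Choose $r_0>0$ and a Borel set $G\subseteq\{r\geq r_0\}$ with $\mu(G)>1-\eps$, such that $G\setminus U$ meets only finitely many components $C_1,\dots,C_n$. Partition $\R^d$ into cubes of diameter at most $\eps r_0$, and let $Q(y)$ be the cube containing $y$. Put $W=(C(X),Q(Y))$. Let $\alpha_w$ and $\tau_w$ be the laws of $X$ and $Y$ given $X\in G$ and $W=w$.

We first replace the laws $\tau_w$ by laws $\tau'_w$ which are carried by disjoint sets. If $w=(C,Q)$ with $C\subseteq U$, take $\tau'_w=\tau_w$. By (a) it is carried by $C\cap Q$. By (b) it is continuous unless $C$ is trivial, in which case $\alpha_w$ is a point mass. For the other values of $w$, fix $Q$ and let
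\[ \beta_k=\Prob(X\in G\cap C_k,\ Y\in Q\cap\cdot\,),\qquad\beta=\beta_1+\dots+\beta_n. \]
Then $\beta\leq\nu$ is continuous, and by (a) it is carried by $Q\setminus U$. Apply (F2) to the functions $1$, $y$ and $1_{\overline{C_1}},\dots,1_{\overline{C_n}}$. This gives a partition $E_1,\dots,E_n$ of $Q\setminus U$ such that $\beta|_{E_k}$ has the mass and mean of $\beta_k$ and is carried by $\overline{C_k}$. When $\beta_k\neq0$, let $\tau'_{(C_k,Q)}$ be the normalisation of $\beta|_{E_k}$.

In both cases, for $w=(C,Q)$, the law $\tau'_w$ is carried by $\overline C\cap Q$ and has the same mean as $\tau_w$. The two families have the same mixture over $w$. There is also a Borel map $\bar w$ such that $\bar w(y)=w$ for $\tau'_w$-a.e.\ $y$.

By (F4), choose $H$ with $H(w,\cdot)_\#\tau'_w=\alpha_w$. On an extension of the probability space, define $Y'$ as follows. On $\{X\notin G\}$ let $Y'=Y$. Given $X\in G$ and $W=w$, let $(X,Y')$ have the law $(H(w,\cdot),\mathrm{id})_\#\tau'_w$. Then $Y'\sim\nu$, and $X=H(\bar w(Y'),Y')$ on $\{X\in G\}$. Moreover
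\[ |Y'-Y|\leq\eps r_01_G(X),\qquad Y'-Y\in V_{C(X)},\qquad\E[Y'-Y\,|\,C(X)]=0. \]
The law $\pi'$ of $(X,Y')$ has drift $e(X)=\E[Y'-Y|X]$, so it satisfies \eqref{eq:drift}. The coupling $\pi''$ from Lemma~\ref{lem:repair} has $\Delta(\pi'')\leq2\eps$, and it tends weakly to $\pi$ as $\eps\to0$.
\end{proof}

Rearranging the initial points instead of the terminal points gives finitely supported kernels.

\begin{prop}\label{prop:finite}
Suppose that $\mu_C$ is continuous for $m$-a.e.\ non-trivial $C$. Then every $\pi$ in a dense $G_\delta$ subset of $\sM(\mu,\nu)$ satisfies $\#\supp(\pi_x)\leq d+1$ for $\mu$-a.e.\ $x$.
\end{prop}

\begin{proof}
Let $\Delta'(\pi)=\inf\int1\wedge\min_i|y-h_i(x)|\,d\pi$, where the infimum is over continuous (equivalently, Borel) maps $h_0,\dots,h_d$. Again $\Delta'$ is upper semicontinuous. Suppose $\Delta'(\pi)=0$. Then for $\mu$-a.e.\ $x$ there are sets $F_k$ of at most $d+1$ points with $\int1\wedge\mathrm{dist}(y,F_k)\,\pi_x(dy)\to0$. Since $F_k$ misses one of any $d+2$ disjoint balls, $\supp(\pi_x)$ has at most $d+1$ points. It remains to show that each set $\{\Delta'<1/k\}$ is dense.

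Fix $\pi$ and $\eps$. Choose $r_0>0$ such that $G=\{r\geq r_0\}$ has $\mu(G)>1-\eps$, and take cubes as before. By (F3) and measurable selection, there is a random measure $\eta\in L^1(X)$, supported on at most $d+1$ points, with $\E[\eta|X]=\pi_X$. Put $W(x)=(C(x),Q(x))$. Let $\tau_w$ and $\alpha_w$ be the laws of $X$ and $\eta$ given $X\in G$ and $W(X)=w$. Then $\tau_w$ is continuous unless the component is trivial, in which case $\alpha_w$ is a point mass. Take $H$ from (F4), and set $\pi'_x=H(W(x),x)$ on $G$ and $\pi'_x=\pi_x$ off $G$.

The pair $(Q(X),Y)$ has the same law under $\pi'$ as under $\pi$. So $\pi'$ couples $\mu$ and $\nu$, and $\pi'\to\pi$ weakly as $\eps\to0$. Given $X\in G$ and $W(X)=(C,Q)$, the mean of $\pi'_X$ has the same law as $X$. In particular it lies in $C\cap Q$, and the drift has conditional mean zero. Hence \eqref{eq:drift} holds. Lemma~\ref{lem:repair} gives $\pi''\in\sM(\mu,\nu)$ with $\Delta'(\pi'')\leq2\eps$ and $\pi''\to\pi$ as $\eps\to0$.
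\end{proof}

In the plane, the hypotheses of Proposition~\ref{prop:inj} follow from \eqref{eq:NWZ} and an elementary observation.

\begin{lem}\label{lem:plane}
In a partition of $\R^2$ into relatively open convex sets, only countably many one-dimensional members meet the closure of another member.
\end{lem}

\begin{proof}
Suppose that uncountably many do. After swapping the coordinates if necessary, uncountably many of them are not vertical. Such a member $C$ lies on the graph of an affine function $a_C$. Take $y\in C\cap\overline{C'}$ with $C'\neq C$. The set $C'$ is not contained in the line through $C$, for then it would meet $C$. So there is $w$ off this line with $(y,w]\subseteq C'$. After moving $w$ towards $y$, we find rationals $s<t$ and $\eps>0$ such that $C$ contains the graph of $a_C$ over $[s,t]$, the coordinates $y_1,w_1$ lie in $(s,t)$, and $|w_2-a_C(w_1)|>\eps$.

Uncountably many $C$ share $s,t,\eps$ and the sign of $w_2-a_C(w_1)$, which we may take to be positive. They are disjoint, so two of them, $C$ and $\tilde C$, satisfy $a_C<a_{\tilde C}<a_C+\eps$ on $[s,t]$. Then the segment $(y,w]\subseteq C'$ attached to $C$ crosses $\tilde C$. This forces $C'=\tilde C$, which is impossible because $w$ lies strictly above the graph of $a_{\tilde C}$.
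\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NWZ}]
For $d\geq3$, embed Example~\ref{eg:3d} in $\R^d$.

Let $d=2$, and let $\pi^0$ satisfy \eqref{eq:NWZ}. Then $\nu$ is continuous and $m$-a.e.\ component is non-trivial. Let $U$ be the union of those one-dimensional components which meet the closure of no other component. There are only countably many two-dimensional components. So, by Lemma~\ref{lem:plane}, $U$ is Borel and $\mu|_{U^c}$ is carried by countably many components.

Under any $\pi\in\sM(\mu,\nu)$ we have $Y\in\overline{C(X)}$. Hence $Y\in U$ implies $C(X)=C(Y)$, and so $X\in U$. Under $\pi^0$ the converse holds too, because a continuous law does not charge the endpoints of a segment. Thus $\mu(U)=\nu(U)$, and so the events $\{X\in U\}$ and $\{Y\in U\}$ agree a.s.\ under every $\pi$. This gives condition (a) of Proposition~\ref{prop:inj}. It also shows that the laws $\nu^\pi_C$, $C\subseteq U$, form the disintegration of $\nu|_U$ along $C(\cdot)$. They do not depend on $\pi$, so (b) follows from \eqref{eq:NWZ}.
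\end{proof}

\section{Reducing the problem to continuous conditional laws}\label{sec:general}

From now on $\nu$ is absolutely continuous. By Theorem~\ref{thm:paving}, Proposition~\ref{prop:inj} applies with $U=\R^d$. Call $(\mu,\nu)$ \emph{regular} if $\mu_C$ is continuous for $m$-a.e.\ non-trivial $C$.

\begin{defn}
A version $(\Gamma,(\pi_x)_{x\in\Gamma})$ is \emph{separated} if each $\pi_x$ is either finitely supported or carried by $K(\pi_x)$, and the sets $\supp_I(\pi_x)$ are pairwise disjoint subsets of $\supp(\nu)$.
\end{defn}

In a separated version each $\pi_x$ is carried by $\supp_I(\pi_x)$.

\begin{cor}\label{cor:regular}
If $(\mu,\nu)$ is regular, then every coupling in a dense $G_\delta$ subset of $\sM(\mu,\nu)$ has a separated version with $\#\supp(\pi_x)\leq d+1$ for all $x\in\Gamma$.
\end{cor}

\begin{proof}
Take $\pi$ in the intersection of the sets from Propositions~\ref{prop:inj} and~\ref{prop:finite}, with $X=h(Y)$ a.s. For $\mu$-a.e.\ $x$ the measure $\pi_x$ is carried by $\{h=x\}\cap\supp(\nu)$. Its support is finite, and so is contained in this set.
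\end{proof}

\subsection{Removing conditional atoms}

\begin{lem}\label{lem:peel}
Suppose that $(\mu,\nu)$ is not regular. Then there are $\pi\in\sM(\mu,\nu)$ and a Borel set $A$ with $\mu(A)>0$, meeting each component at most once, such that:
\begin{enumerate}
\item[(i)] for $x\in A$, the set $K(\pi_x)$ carries $\pi_x$, is contained in $C(x)$ and is open in $\aff C(x)$;
\item[(ii)] the set $O=\bigcup_{x\in A}K(\pi_x)$ is Borel, and $\pi(A^c\times O)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
From each non-trivial $C$ for which $\mu_C$ has atoms, take the lexicographically first atom of largest mass. These points form a Borel set $A$ with $\mu(A)>0$. Let $q(y)=\sqrt{1+|y|^2}$, and let $\pi$ minimise
\[ J(\pi)=\int 1_A(x)\,q(y)\,\pi(dx,dy) \]
over $\sM(\mu,\nu)$. A minimiser exists because $J$ is continuous. Indeed, since the marginals are fixed, $J$ is approximated uniformly by truncating $q$ and then approximating $1_A$ in $\mu$-mean by bounded continuous functions.

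If $C\cap A=\{x\}$, put $\theta_C=\mu_C(\{x\})\pi_x$ and $K_C=K(\pi_x)$. If $C\cap A=\emptyset$, put $\theta_C=0$ and $K_C=\emptyset$. Then $\omega_C=\nu_C-\theta_C$ is the part of $\nu_C$ which comes from $A^c$. By Theorem~\ref{thm:paving}, for $m$-a.e.\ $C$ the measure $\theta_C\leq\nu_C$ is carried by $C$ and is absolutely continuous on $\aff C$. This gives (i), after a null set is removed from $A$. The set $O$ is Borel by the Lusin--Souslin theorem, and $\pi(A^c\times O)=\int\omega_C(K_C)\,m(dC)$.

To show that this integral vanishes, use Lemma~\ref{lem:tilt} to define
\[ \zeta_C=\int_{K_C}|(\theta_C)^y|\,\delta_y\,\omega_C(dy),\qquad\zeta_C'=\int_{K_C}(\theta_C)^y\,\omega_C(dy). \]
As $|\theta_C|$ and $|\omega_C|$ are at most one, we have $\zeta_C\leq\omega_C$ and $\zeta_C'\leq\theta_C$. Also $\zeta_C\cx\zeta_C'$. Give the point $x\in A\cap C$ the new kernel $(\theta_C-\zeta_C'+\zeta_C)/\mu_C(\{x\})$, which lies in $L^1(x)$. For the rest of the mass,
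\[ \mu|_{A^c}\cx\int\omega_C\,m(dC)\cx\int(\omega_C-\zeta_C+\zeta_C')\,m(dC). \]
By Strassen's theorem, the new kernels on $A$ therefore extend to an element of $\sM(\mu,\nu)$. Its cost is $J(\pi)-\int(\zeta_C'(q)-\zeta_C(q))\,m(dC)$. The function $q$ is strictly convex and $(\theta_C)^y$ is not concentrated at a point. Hence $\zeta_C'(q)>\zeta_C(q)$ whenever $\omega_C(K_C)>0$. By minimality, $\omega_C(K_C)=0$ for $m$-a.e.\ $C$.
\end{proof}

Removing $A$ may split the components and create new conditional atoms. We therefore iterate until the remaining pair is regular.

\begin{prop}\label{prop:separated}
Some element of $\sM(\mu,\nu)$ has a separated version.
\end{prop}

\begin{proof}
By recursion over countable ordinals $\alpha$, we define decreasing Borel sets $R_\alpha$ and decreasing measures $\nu_\alpha$ with $\mu|_{R_\alpha}\cx\nu_\alpha$. Start with $R_0=\R^d$ and $\nu_0=\nu$. Stop if $(\mu|_{R_\alpha},\nu_\alpha)$ is zero or regular. Otherwise let $C_\alpha(\cdot)$ denote the components of this pair. Lemma~\ref{lem:peel} gives a set $A_\alpha\subseteq R_\alpha$, kernels $(\pi_x)_{x\in A_\alpha}$ and a set $O_\alpha$. Put
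\[ R_{\alpha+1}=R_\alpha\setminus A_\alpha,\qquad\nu_{\alpha+1}=\nu_\alpha-\int_{A_\alpha}\pi_x\,\mu(dx). \]
Then $\mu|_{R_{\alpha+1}}\cx\nu_{\alpha+1}$ and $\nu_{\alpha+1}(O_\alpha)=0$. At limit ordinals take decreasing limits. Convex order is preserved by dominated convergence, since it can be tested on Lipschitz convex functions.

The sets $A_\alpha$ are disjoint and have positive $\mu$-measure, so the recursion stops at a countable ordinal $\alpha^*$. If $\mu(R_{\alpha^*})>0$, define $\pi_x$ on $R_{\alpha^*}$ by Corollary~\ref{cor:regular}. For every $\alpha\leq\alpha^*$, the kernels $(\pi_x)_{x\in R_\alpha}$ now give a martingale coupling of $\mu|_{R_\alpha}$ and $\nu_\alpha$. Apply Theorem~\ref{thm:paving} to each of these couplings and discard countably many null sets. We obtain a Borel set $\Gamma$ of full measure on which $\supp(\pi_x)\subseteq\supp(\nu)$ and, for all $\alpha<\alpha^*$,
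\[ \pi_x(C_\alpha(x))=1\quad(x\in\Gamma\cap R_\alpha),\qquad\pi_x(O_\alpha)=0\quad(x\in\Gamma\cap R_{\alpha+1}). \]

Let $x\neq x'$ be points of $\Gamma$. If both lie in $R_{\alpha^*}$, their kernels have disjoint supports. Otherwise we may assume that $x\in A_\alpha$ and $x'\in R_\alpha$ for some $\alpha$. If $C_\alpha(x)\neq C_\alpha(x')$, then the convex cores of $\pi_x$ and $\pi_{x'}$ lie in these two disjoint convex sets. If $C_\alpha(x)=C_\alpha(x')=C$, then $x'\in R_{\alpha+1}$. In that case $\pi_{x'}$ is carried by the closed set $(\aff C)\setminus K(\pi_x)$, whereas $\supp_I(\pi_x)\subseteq K(\pi_x)$. In every case $\supp_I(\pi_x)\cap\supp_I(\pi_{x'})=\emptyset$.
\end{proof}

\subsection{Covering the remaining points}

A separated version may miss a $\nu$-null part of $\supp(\nu)$. We cover it from a $\mu$-null set of initial points.

\begin{lem}\label{lem:cover}
Let $(\Gamma,(\pi_x)_{x\in\Gamma})$ be a separated version of $\pi$. If $\mu$ is not purely atomic, it can be made strongly injective by deleting a null set of kernels and adding kernels supported on two points. If $\mu$ is purely atomic, then $\pi$ has a separated version which omits at most one point of $\supp(\nu)$, and omits none if $\supp(\nu)$ is bounded.
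\end{lem}

\begin{proof}
Enumerate the open intervals $J$ with rational endpoints. Choose pairwise disjoint Cantor sets $T_J\subseteq J$ which are null for all $d$ coordinate marginals of $\mu$. This can be done inductively, since a finite union of Cantor sets is nowhere dense and every interval contains uncountably many disjoint Cantor sets. Let $D$ be the set of points with some coordinate in $\bigcup_JT_J$. Then $\mu(D)=0$, and $D$ meets every non-degenerate segment.

If $\mu$ is purely atomic, let $\Gamma_1$ be its set of atoms. Otherwise obtain $\Gamma_1$ from $\Gamma\setminus D$ by deleting a countably infinite set of points which are not atoms of $\mu$. In both cases $\mu(\Gamma_1)=1$ and $\Gamma_1\cap D=\emptyset$. The set
\[ N=\supp(\nu)\setminus\bigcup_{x\in\Gamma_1}\supp_I(\pi_x) \]
is Borel by the Lusin--Souslin theorem. It is infinite if $\mu$ is not purely atomic.

Suppose that $N$ is infinite. Then it is Borel isomorphic to $P\times\{0,1\}$ for a standard Borel space $P$. This divides $N$ into pairs $\{y_p,y'_p\}$, $p\in P$. We shall choose distinct points $x_p\in D$ on the open segments $(y_p,y_p')$, in a Borel way.

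Let $i(p)$ be the first coordinate in which $y_p$ and $y_p'$ differ, and let $J(p)$ be the first rational interval between the two values of that coordinate. Fix Borel injections $t_J:P\times\{1,\dots,d\}\to T_J$. The \emph{candidates} for $p$ are the $d$ points of $(y_p,y_p')$ whose $i(p)$th coordinate is $t_{J(p)}(p,k)$ for some $k$. If $p\neq p'$ and $i(p)=i(p')=j$, their candidates have different $j$th coordinates. Treat the pairs with $i(p)=1,\dots,d$ in turn, and let $x_p$ be the first candidate not used in an earlier round. Such a candidate exists. Indeed, for $j<i(p)$ all candidates for $p$ have the same $j$th coordinate, so at most one of them was used in round $j$.

Add the points $x_p$ to $\Gamma_1$, and let $\pi_{x_p}$ be the element of $L^1(x_p)$ with support $\{y_p,y_p'\}$. This version is strongly injective.

If $N$ is finite with at least two points, choose $x\in D$ in the relative interior of the convex hull of $N$, and add a kernel $\pi_x\in L^1(x)$ with support $N$. Again the version is strongly injective.

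In the only remaining case, $\mu$ is purely atomic and $\#N\leq1$. Then each $\pi_x$, $x\in\Gamma_1$, is absolutely continuous, so its convex core is an open subset of the convex hull of $\supp(\nu)$. If $\supp(\nu)$ were bounded, $N$ would contain all extreme points of this hull, and there are at least two of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from Theorem~\ref{thm:paving} and Proposition~\ref{prop:inj} with $U=\R^d$. Part (ii) follows from Proposition~\ref{prop:separated} and Lemma~\ref{lem:cover}. In part (iii) the pair $(\mu,\nu)$ is regular by Corollary~\ref{cor:mu}, so Corollary~\ref{cor:regular} and Lemma~\ref{lem:cover} give the result.
\end{proof}

\end{document}
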